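\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gl}{Gl}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\mumax}{\mu_\alpha^{\max}}

\title{Pl\"ucker relations and tensor products of semistable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
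  We give a short algebraic proof of the tensor product theorem of Greb, Kebekus
  and Peternell for sheaves that are semistable with respect to a movable curve
  class. It uses the Pl\"ucker relations and the finite generation of rings of
  invariants, both of which are proved here in a few lines. It needs no
  Hermite-Einstein metrics, no instability theory and no Harder-Narasimhan
  filtrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal, $\bQ$-factorial, complex projective variety. A class
$\alpha \in N_1(X)_{\bR}$ is \emph{movable} if its intersection with every
effective Cartier divisor is non-negative. Such a class assigns to each
torsion-free sheaf $\sE \neq 0$ the numbers
$$
\mu_\alpha(\sE) := \frac{[\det \sE] \cdot \alpha}{\rank \sE}
\quad\text{and}\quad
\mumax(\sE) := \sup \{ \mu_\alpha(\sE') \mid 0 \neq \sE' \subseteq \sE \},
$$
and $\sE$ is called \emph{$\alpha$-semistable} if the two agree. Unlike ample
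polarisations, movable classes survive pull-back to other birational models,
which is why they are used in birational geometry.

The central result of Greb, Kebekus and Peternell on this notion concerns the
reflexive tensor product $\sE \boxtimes \sF := (\sE \otimes \sF)^{**}$. Their
Bogomolov-Gieseker inequality is derived from it, and their flatness criteria and
characterisation of torus quotients rest in turn on that inequality.

\begin{thm}[{Semistability of tensor products = \cite[Thm.~4.2]{GKP16}}]\label{thm:main}
  Let $\sE$ and $\sF$ be torsion-free sheaves of positive rank on a normal,
  $\bQ$-factorial, projective variety $X$, and let $\alpha \in N_1(X)_{\bR}$ be
  movable. Then
  \begin{equation}\label{eq:main}
    \mumax(\sE \boxtimes \sF) = \mumax(\sE) + \mumax(\sF).
  \end{equation}
  If $\sE$ and $\sF$ are $\alpha$-semistable, then so is $\sE \boxtimes \sF$.
\end{thm}

The purpose of this note is to give a simpler proof. The class $\alpha$ may be
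irrational and may lie on the boundary of the movable cone.

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes notation. The proof then has two parts.

\subsubsection{Covariants with decomposable values}

Section~\ref{sec:cov} is linear algebra. Given a non-zero tensor
$t \in \Lambda^k(V \otimes W)$, we look at all equivariant maps that send some
power $t^{\otimes n}$ to a non-zero element of a tensor product of exterior
powers of $V$ and $W$. We choose one for which the sum of the squares of the
exponents, divided by $n$, is maximal. Squaring this map and replacing a pair
$\Lambda^a \otimes \Lambda^a$ by $\Lambda^{a+1} \otimes \Lambda^{a-1}$ would
increase that number, so the result must vanish on $t^{\otimes 2n}$. This
vanishing is the Pl\"ucker relation. The value of the chosen map is therefore a
product of determinants of subspaces.

\subsubsection{Semistability of tensor products}

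In Section~\ref{sec:tensor} we apply this to the generic stalk of $\det \sS$,
where $\sS \subseteq \sE \boxtimes \sF$ is any subsheaf. A power of $\det \sS$
then maps non-trivially to a product of determinants of subsheaves of $\sE$ and
$\sF$. Taking degrees proves Theorem~\ref{thm:main}.

\subsubsection{Relation to earlier work}

The proof in \cite{GKP16} reduces to stable bundles on a manifold, using
Harder-Narasimhan and Jordan-H\"older filtrations and a resolution of
singularities. Openness of stability then reduces the problem to big rational
classes, which Toma had treated by analytic methods in the appendix to
\cite{CP11}. For curves there is also an approach through nef bundles, see
\cite{And11}. It reaches higher dimensions by restriction to complete
intersection curves, which is not available for an arbitrary movable class.

The closest earlier proof is the algebraic one of Ramanan and Ramanathan
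\cite{RR84}. It adapts to movable classes, as noted by Xu and Zhuang
\cite{XZ26}; Jovinelly, Lehmann and Riedl \cite[Sect.~5]{JLR26} carry this out
for strongly semistable sheaves in positive characteristic. That proof also
studies the generic stalk of $\det \sS$, and distinguishes two cases. If this
point is semistable in the sense of geometric invariant theory, an invariant
bounds the degree. If not, one needs the Hilbert-Mumford criterion, the optimal
destabilising flag of Kempf and Rousseau \cite{Kem78, Rou78}, its descent to the
function field, and the semistability of the limit point under a Levi subgroup.
The same case distinction underlies the adelic results of Chen and Moriwaki
\cite{CM20} and the recent proof of Bost's conjecture by Chen and Yuan
\cite{CY26}. The argument below has no such case distinction and needs none of
these four ingredients. Of invariant theory it keeps only Hilbert's finiteness
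theorem.

The \emph{statement} of our Proposition~\ref{prop:cov} should not be regarded as
new. It is a form of Bogomolov's result that unstable vectors can be sent to
highest weight vectors by covariants \cite{Bog79}, and it is implicit in
\cite{RR84}. The idea of choosing an extremal covariant is suggested by the theory
of moment polytopes, where polyhedrality comes from finite generation and the
point nearest to the origin governs instability \cite{Nes84, Bri87}. Our
contribution is the \emph{proof} of the proposition, by maximising a linear
function of the multidegree and squaring. We have not found this argument in the
literature.

\subsection{Global assumptions}

Varieties are irreducible and defined over $\bC$. Sheaves and subsheaves are
coherent. An open set is \emph{big} if its complement has codimension at least
two. If $R$ is a complex vector space and $K \supseteq \bC$ is a field, we write
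$R_K := R \otimes_{\bC} K$. Linear and polynomial maps are extended to $K$
without change of notation.

\section{Degrees and equivariant maps}\label{sec:notation}

\subsection{Degrees}

Let $X$ and $\alpha$ be as in Theorem~\ref{thm:main}. A line bundle $\sL$ on a big
open set $X^\circ \subseteq X_{\mathrm{reg}}$ is the restriction of $\sO_X(D)$, for
a Weil divisor $D$ that is unique up to linear equivalence. The number
$\deg \sL := D \cdot \alpha$ is additive in tensor products. The zero divisor of a
non-zero morphism $\sL \to \sL'$ extends to an effective Weil divisor on $X$, a
positive multiple of which is Cartier. Since $\alpha$ is movable,
\begin{equation}\label{eq:deg}
  \operatorname{Hom}_{X^\circ}(\sL, \sL') \neq 0
  \quad\Longrightarrow\quad \deg \sL \leq \deg \sL'.
\end{equation}
Every torsion-free sheaf $\sA \neq 0$ is locally free on some such $X^\circ$, and
$\mu_\alpha(\sA) = \deg(\det \sA|_{X^\circ}) / \rank \sA$. The usual formula for
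the determinant of a tensor product of bundles gives
\begin{equation}\label{eq:slope}
  \mu_\alpha(\sA \boxtimes \sA') = \mu_\alpha(\sA) + \mu_\alpha(\sA').
\end{equation}

\subsection{Equivariant maps}\label{ssec:equiv}

Fix positive integers $r$ and $s$, and set
$$
V := \bC^r, \qquad W := \bC^s, \qquad G := \Gl(V) \times \Gl(W).
$$
Let $R$ and $R'$ be representations of $G$ built from $V$ and $W$ by tensor
products and exterior powers. The same operations, applied to vector bundles
$\sE$ and $\sF$ of ranks $r$ and $s$, give bundles $R(\sE,\sF)$ and $R'(\sE,\sF)$.
Any $G$-equivariant linear map $\varphi : R \to R'$ induces a morphism
$R(\sE,\sF) \to R'(\sE,\sF)$. It is given by $\varphi$ in local frames of $\sE$ and
$\sF$, and equivariance says that the choice of frames is irrelevant.

\section{Covariants with decomposable values}\label{sec:cov}

We keep the notation of Section~\ref{ssec:equiv}. For a subspace
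$V' \subseteq V_K$ of dimension $a$, we view $\det V'$ as a line in
$\Lambda^a V_K$.

\begin{prop}[Existence of a decomposable value]\label{prop:cov}
  Let $K \supseteq \bC$ be a field, let $U := \Lambda^k(V \otimes W)$ with
  $k \geq 1$, and let $t \in U_K$ be non-zero. Then there are an integer
  $n \geq 1$, non-zero $K$-subspaces $V_1, \dots, V_p \subseteq V_K$ and
  $W_1, \dots, W_q \subseteq W_K$ of dimensions $a_i$ and $b_j$, and a
  $G$-equivariant, $\bC$-linear map
  \begin{equation}\label{eq:phi}
    \varphi : U^{\otimes n} \longrightarrow
    \bigotimes_{i=1}^p \Lambda^{a_i} V \otimes \bigotimes_{j=1}^q \Lambda^{b_j} W
  \end{equation}
  such that $\varphi(t^{\otimes n})$ spans the line
  $\bigotimes_i \det V_i \otimes \bigotimes_j \det W_j$, and such that
  \begin{equation}\label{eq:count}
    \textstyle \sum_i a_i = \sum_j b_j = nk.
  \end{equation}
\end{prop}

\begin{rem}
  If $k = 1$, then $t$ is a matrix. One can take $n$ to be its rank, $V_1$ and
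  $W_1$ to be its column and row spaces, and $\varphi$ to be given by the
  $n \times n$ minors.
\end{rem}

\subsection{Preparation for the proof of Proposition~\ref*{prop:cov}}

Both of the following lemmas are classical. We include their proofs.

\begin{lem}[Hilbert's finiteness theorem]\label{lem:hilbert}
  Let $M = M_0 \oplus \dots \oplus M_N$ be a direct sum of finite-dimensional
  algebraic representations of $G$. Then the algebra $\bC[M]^G$ is generated by
  finitely many non-constant invariants that are multihomogeneous, that is,
  homogeneous in each summand.
\end{lem}
\begin{proof}
  The action of $G$ preserves multidegrees, so $\bC[M]^G$ is spanned by
  multihomogeneous elements. Since $\bC[M]$ is Noetherian, the ideal generated by
  the non-constant ones is generated by finitely many of them, say
  $f_1, \dots, f_l$. A homogeneous invariant $f$ of positive degree can thus be
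  written as $\sum g_i f_i$, with $g_i$ homogeneous of degree less than that of
  $f$. Averaging over the compact, Zariski dense subgroup
  $\mathrm{U}(r) \times \mathrm{U}(s)$, we may take the $g_i$ to be invariant. By
  induction on the degree, $f \in \bC[f_1, \dots, f_l]$.
\end{proof}

For $1 \leq a \leq r$, consider the linear map
$$
\delta : \Lambda^a V \otimes \Lambda^a V \to \Lambda^{a+1} V \otimes \Lambda^{a-1} V,
\qquad
y \otimes z \mapsto \sum_{\ell=1}^r (e_\ell \wedge y) \otimes \iota_\ell(z),
$$
where $e_1, \dots, e_r$ is a basis of $V$ and $\iota_\ell$ is contraction with the
dual basis vector $e_\ell^*$. The tensor $\sum e_\ell \otimes e_\ell^*$ does not
depend on the basis. Hence $\delta$ is equivariant, and its extension to a field
$K$ can be computed in any basis of $V_K$.

\begin{lem}[Pl\"ucker relations]\label{lem:pluecker}
  Let $\Omega \subseteq \Lambda^a V_K$ be a non-zero $K$-subspace with
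  $\delta(\Omega \otimes \Omega) = 0$. Then $\Omega = \det V'$ for a subspace
  $V' \subseteq V_K$ of dimension $a$.
\end{lem}
\begin{proof}
  Fix $0 \neq y \in \Omega$ and set $V' := \{ v \in V_K \mid v \wedge y = 0 \}$.
  Extend a basis $e_1, \dots, e_d$ of $V'$ to a basis of $V_K$. Every basis
  monomial that occurs in $y$ contains $e_1, \dots, e_d$, so $d \leq a$. The
  elements $e_\ell \wedge y$ vanish for $\ell \leq d$, and those with $\ell > d$
  are linearly independent. For $z \in \Omega$, the equation
  $\delta(y \otimes z) = 0$ therefore gives $\iota_\ell(z) = 0$ for all $\ell > d$.
  Thus $0 \neq \Omega \subseteq \Lambda^a V'$, which forces $d = a$ and
  $\Omega = \det V'$.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:cov}}

\subsubsection*{Step 1: Setup}

Call a $G$-equivariant, $\bC$-linear map of the form \eqref{eq:phi}, with $n$,
$a_i$, $b_j \geq 1$, \emph{admissible} if $\varphi(t^{\otimes n}) \neq 0$. Define
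its \emph{score} as
$$
\sigma(\varphi) := \frac{1}{n} \Bigl( \sum_i a_i^2 + \sum_j b_j^2 \Bigr).
$$
Admissible maps exist: antisymmetrisation embeds $U$ into
$V^{\otimes k} \otimes W^{\otimes k}$. Every admissible map satisfies
\eqref{eq:count}, as one sees by letting the scalar matrices of $\Gl(V)$ and of
$\Gl(W)$ act on both sides of \eqref{eq:phi}.

\subsubsection*{Step 2: There is an admissible map of maximal score}

Choose a basis of the dual space of each of
$\Lambda^1 V, \dots, \Lambda^r V, \Lambda^1 W, \dots, \Lambda^s W$, and list all
these linear forms as $\xi_1, \dots, \xi_N$. Let $B_\nu$ be the exterior power on
which $\xi_\nu$ is defined, and let $h_\nu \geq 1$ be its exponent. Set
$$
M := U \oplus B_1^* \oplus \dots \oplus B_N^*
\quad\text{and}\quad
x := (t, \xi_1, \dots, \xi_N) \in M_K.
$$
For an invariant $f \in \bC[M]^G$ of multidegree $(n, m_1, \dots, m_N)$, write
$n(f) := n$ and $w(f) := \sum m_\nu h_\nu^2$. Both numbers are additive in
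products. Invariance under scalar matrices gives $2kn = \sum m_\nu h_\nu$, so
$n(f) \geq 1$ unless $f$ is constant.

The scores of admissible maps are exactly the ratios $w(f)/n(f)$, where $f$ runs
through the non-constant, multihomogeneous invariants with $f(x) \neq 0$. Indeed,
given such an $f$, its full polarisation is an invariant multilinear form, that
is, an equivariant map
$\varphi : U^{\otimes n} \to \bigotimes_\nu B_\nu^{\otimes m_\nu}$. It satisfies
$$
\bigl\langle \varphi(t^{\otimes n}),\,
\xi_1^{\otimes m_1} \otimes \dots \otimes \xi_N^{\otimes m_N} \bigr\rangle
= f(x) \neq 0,
$$
so it is admissible, of score $w(f)/n(f)$. Conversely, if $\varphi$ is admissible,
then $\varphi(t^{\otimes n})$ pairs non-trivially with some product
$\xi_{\nu_1} \otimes \dots \otimes \xi_{\nu_{p+q}}$ of basis forms, repetitions
being allowed. The polynomial
$$
f(u, \zeta_1, \dots, \zeta_N) :=
\bigl\langle \varphi(u^{\otimes n}),\,
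\zeta_{\nu_1} \otimes \dots \otimes \zeta_{\nu_{p+q}} \bigr\rangle
$$
is then a multihomogeneous invariant with $f(x) \neq 0$ and
$w(f)/n(f) = \sigma(\varphi)$.

Now take generators of $\bC[M]^G$ as in Lemma~\ref{lem:hilbert}. Any $f$ as above
is a linear combination of monomials in the generators that have the same
multidegree as $f$. One of these monomials is non-zero at $x$. By additivity,
$w(f)/n(f)$ is a weighted mean of the ratios $w/n$ of its factors, all of which are
non-zero at $x$. The largest ratio among the finitely many generators that do not
vanish at $x$ is therefore the maximal score.

\subsubsection*{Step 3: The value of a map of maximal score is decomposable}

Let $\varphi$ be admissible of maximal score. Single out one factor of its target,
say $\Lambda^a V$, and write the target as $\Lambda^a V \otimes R$. Using a basis
$(\rho_\kappa)$ of $R$, expand
$$
\varphi(t^{\otimes n}) = \sum_\kappa y_\kappa \otimes \rho_\kappa,
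\qquad y_\kappa \in \Lambda^a V_K.
$$
Consider the equivariant map
$$
\psi : U^{\otimes 2n}
\xrightarrow{\ \varphi \otimes \varphi\ }
\Lambda^a V \otimes \Lambda^a V \otimes R \otimes R
\xrightarrow{\ \delta \otimes \mathrm{id}\ }
\Lambda^{a+1} V \otimes \Lambda^{a-1} V \otimes R \otimes R.
$$
After reordering the factors, and omitting $\Lambda^0 V = \bC$ if $a = 1$, it has
the form \eqref{eq:phi}. If it were admissible, its score would be
$$
\sigma(\varphi) + \frac{(a+1)^2 + (a-1)^2 - 2a^2}{2n} = \sigma(\varphi) + \frac{1}{n},
$$
contrary to maximality. Hence
$$
0 = \psi(t^{\otimes 2n}) =
\sum_{\kappa, \lambda} \delta(y_\kappa \otimes y_\lambda) \otimes \rho_\kappa \otimes \rho_\lambda,
$$
so that $\delta(y_\kappa \otimes y_\lambda) = 0$ for all $\kappa$ and $\lambda$. By
Lemma~\ref{lem:pluecker}, the $y_\kappa$ span a line $\det V'$. In other words,
$\varphi(t^{\otimes n}) \in \det V' \otimes_K R_K$.

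This applies to every factor $\Lambda^{a_i} V$ and, in the same way, to every
factor $\Lambda^{b_j} W$. We obtain one line $\det V_i$ or $\det W_j$ in each
factor. Expanding $\varphi(t^{\otimes n})$ in bases whose first vectors span these
lines shows that it lies in their tensor product. It is non-zero, so it spans that
product. \qed

\section{Tensor products of semistable sheaves}\label{sec:tensor}

We now prove Theorem~\ref{thm:main}. It is not necessary to know in advance that
the suprema $\mumax$ are finite or attained.

\subsubsection*{Step 1: Reduction to an upper bound}

If $\sE' \subseteq \sE$ and $\sF' \subseteq \sF$ are non-zero, the natural map
$\sE' \boxtimes \sF' \to \sE \boxtimes \sF$ is generically injective, hence
injective. By \eqref{eq:slope}, this gives the inequality ``$\geq$'' in
\eqref{eq:main}. The assertion on semistability follows from \eqref{eq:main} and
\eqref{eq:slope}. It therefore remains to show that
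\begin{equation}\label{eq:goal}
  \mu_\alpha(\sS) \leq \mumax(\sE) + \mumax(\sF)
\end{equation}
for every subsheaf $\sS \subseteq \sE \boxtimes \sF$ of rank $k \geq 1$.

\subsubsection*{Step 2: Construction of subsheaves}

Let $\eta$ be the generic point of $X$ and $K := \bC(X)$. Set $r := \rank \sE$ and
$s := \rank \sF$, and choose bases to identify $\sE_\eta = V_K$ and
$\sF_\eta = W_K$. Apply Proposition~\ref{prop:cov} to a generator $t$ of the line
$\det \sS_\eta \subseteq \Lambda^k(V \otimes W)_K$. This yields $n$, $\varphi$ and
subspaces $V_i$, $W_j$.

Let $\sE_i \subseteq \sE$ be the subsheaf of sections whose germ at $\eta$ lies in
$V_i$. It has rank $a_i$, and $\sE/\sE_i$ is torsion-free. Define
$\sF_j \subseteq \sF$, of rank $b_j$, in the same way. Since $X$ is normal, there
is a big open set $X^\circ \subseteq X_{\mathrm{reg}}$ on which $\sE$, $\sF$, $\sS$
and all quotients $\sE/\sE_i$ and $\sF/\sF_j$ are locally free. Over $X^\circ$, we
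then have a line subbundle
$$
\sN := \bigotimes_i \det \sE_i \otimes \bigotimes_j \det \sF_j
\quad\text{of}\quad
\sT := \bigotimes_i \Lambda^{a_i} \sE \otimes \bigotimes_j \Lambda^{b_j} \sF.
$$

\subsubsection*{Step 3: Comparison of degrees}

By Section~\ref{ssec:equiv}, the map $\varphi$ induces a morphism of bundles on
$X^\circ$,
$$
(\det \sS)^{\otimes n} \longrightarrow
\bigl( \Lambda^k(\sE \otimes \sF) \bigr)^{\otimes n} \longrightarrow \sT.
$$
At $\eta$, its image is spanned by $\varphi(t^{\otimes n})$ and so equals
$\sN_\eta$. Since $\sT/\sN$ is locally free, the morphism factors through a non-zero
map $(\det \sS)^{\otimes n} \to \sN$. Now \eqref{eq:deg} and \eqref{eq:count} give
$$
nk \cdot \mu_\alpha(\sS)
\leq \sum_i a_i \cdot \mu_\alpha(\sE_i) + \sum_j b_j \cdot \mu_\alpha(\sF_j)
\leq nk \cdot \bigl( \mumax(\sE) + \mumax(\sF) \bigr).
$$
This is \eqref{eq:goal}, and Theorem~\ref{thm:main} follows. \qed

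\begin{rem}[Assumptions on $X$]
  Projectivity and $\bQ$-factoriality served only to define the degree. The proof
  applies without change to any normal complex variety $X$ together with a
  homomorphism $\operatorname{Cl}(X) \to \bR$ that is non-negative on effective
  divisors.
\end{rem}

\end{document}
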